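\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rigid Symmetries and Supersymmetries of\\ D-brane and M5-brane Effective Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superisometries of a supergravity background are symmetries of the kappa symmetric branes that probe it. I prove a converse for all D$p$-branes with $2\le p\le 9$ and for the M5-brane. It holds in any on-shell bosonic background, for transformations with any finite number of derivatives.

Every local supersymmetry is generated by a background Killing spinor, so the kappa symmetry projection is a complete criterion for a configuration to be supersymmetric. Every local symmetry of the bosonic equations is a spacetime homothety compensated by the scalings of supergravity or, for the D3-brane, by a $\mathrm{GL}(2,\mathbb R)$ transformation. The M5-brane action has no rigid symmetries beyond the superisometries, and a D-brane action has at most one more, a dilatation.
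\end{abstract}

\section{Introduction}

Kappa symmetric actions describe branes in arbitrary on-shell supergravity backgrounds. Their applications, reviewed by Sim\'on \cite{S}, rest on two facts:
\begin{itemize}
\item[1.] Each superisometry of the background is a rigid symmetry of the brane action \cite{BT,S}.
\item[2.] A bosonic configuration preserves the supersymmetry generated by a Killing spinor $\epsilon$ precisely when \cite{BKOP}
\begin{equation}\label{spc}
\Gamma_\kappa\epsilon=\epsilon .
\end{equation}
\end{itemize}
Both concern symmetries inherited from spacetime. Section 3.6 of \cite{S} leaves open whether there are others, and there are two reasons to suspect that there might be:
\begin{itemize}
\item[1.] Brandt, Gomis and Sim\'on classified the symmetries of the bosonic D-string and found infinite families \cite{BGS1,BGS2}. These owe their existence to the Born--Infeld field, and they persist in the kappa symmetric action \cite{BGMS}. The authors noted that no classification was available for $p>1$.
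\item[2.] Quadratic fluctuation actions of branes in plane waves can have supersymmetries that do not come from the target space. In the membrane examples of \cite{FST}, interactions break them.
\end{itemize}
If hidden supersymmetries existed, (\ref{spc}) could miss BPS states, and a background without Killing spinors could support a supersymmetric brane.

This paper settles the question for the branes that carry a gauge field and have at least two space dimensions. The idea is that a symmetry with higher derivatives defines a quantity carried along the light rays of every solution. By choosing the solution, one can steer a ray between any two states of motion. The possible conserved quantities then form a finite dimensional Lorentz module on which a boost acts as a non-trivial scalar, so this module is zero.

\paragraph{Related work:} The closest classification is the D-string one above. Borsten, Galdeano and Kim \cite{BGK} study a Killing tensor ansatz for bosonic branes without a world volume gauge field. Eliminating highest derivatives one at a time is a standard strategy, used by Anderson and Torre for the Einstein equations \cite{AT}. The transport law in section \ref{sec:transport} is that of geometric optics, developed for general systems by Dencker \cite{De}. To my knowledge, the steering argument and the three theorems below are new.

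\paragraph{Content of the paper:} Section \ref{sec:setup} collects the field equations and states the results. Section \ref{sec:transport} proves the vanishing lemma on which they depend. Bosonic symmetries are classified in section \ref{sec:bos} and supersymmetries in section \ref{sec:susy}. Section \ref{sec:appl} gives applications and discusses the hypotheses.

\section{Brane equations \& their symmetries}\label{sec:setup}

Let $M$ be a connected spacetime of dimension $D=10$ or $11$ carrying a smooth bosonic supergravity solution. The world volume has dimension $n=p+1\ge3$. Its gauge invariant flux $\F$ has degree $q=2$ for D-branes and $q=3$ for the M5-brane. Correspondingly, $H$ stands for $H_3$ or for $R_4$. The remaining notation follows \cite{S}.

\subsection{Bosonic equations}

A \emph{brane element} is a pair $u=(\Pi,\F)$, where $\Pi$ is an oriented timelike $n$-plane and $\F$ is an admissible flux on it. For the D9-brane the orientation is fixed. In an orthonormal frame, these elements form a connected manifold $\U$ on which $\mathsf L=\mathrm{Spin}_0(1,D-1)$ acts.

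The elements with zero flux form one orbit $\mathsf L/\mathsf L_0$, where $\mathsf L_0$ is locally $\mathrm{Spin}(1,n-1)\times\mathrm{Spin}(D-n)$. For $n<D$ this orbit contains both orientations of every plane. The space $T_u\U$ is the sum of the flux directions and of $\Pi^*\otimes\Pi^\perp$, whose elements rotate $\Pi$ and carry the flux along.

All the branes obey
\begin{equation}\label{eom}
d\F=-H|_\Pi,\qquad G^{ab}K^I_{ab}=J^I(x,u).
\end{equation}
Here $K$ is the second fundamental form, $J$ contains no derivatives of $u$, and $G$ is the Lorentzian metric described next.

\paragraph{D-branes:} Put $F=g^{-1}\F$. A flux is admissible if $\det(1+F)>0$. Split $(g+\F)^{-1}=G^{ab}+\Theta^{ab}$ into symmetric and antisymmetric parts, so that $G_{ab}=[g(1-F^2)]_{ab}$. The gauge field also obeys
\begin{equation}\label{maxwell}
\nabla_a\big(e^{-\phi}\sqrt{\det(1+F)}\,\Theta^{ab}\big)=\pm\big[\star(R\wedge e^{\F})_p\big]^b .
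\end{equation}
Using the Bianchi identity, this becomes $G^{ab}\nabla_a\F_{bc}=J_c(x,u)$ \cite{ACNY}. At zero flux, $J_I=\dd_I\phi\pm e^\phi\star(i_IR_{p+2})$. The signs will not matter.

\paragraph{M5-brane:} The admissible fluxes form the connected ten dimensional manifold of non-linearly self-dual forms through $\F=0$ \cite{HSW}. In suitable units, a dense subset consists of the forms
\begin{equation}\label{m5flux}
\F=\sin\vartheta\,e^{012}+\tan\vartheta\,e^{345},\qquad 0<\vartheta<\pi/2,
\end{equation}
in some orthonormal frame. In that frame \cite{HSW,GW}
\[
G_{ab}\propto\mathrm{diag}(-\cos^2\vartheta,\cos^2\vartheta,\cos^2\vartheta,1,1,1).
\]
Varying $\vartheta$ gives a multiple of $\cos^3\vartheta\,e^{012}+e^{345}$. Varying the frame gives forms such as $\cos\vartheta\,e^{013}-e^{245}$. Thus the flux directions are the three-forms that are self-dual with respect to $G$.

\medskip
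I regard these equations as a first order system for $u$. Three properties will be used repeatedly. Null covectors always refer to $G$, and $k^a=G^{ab}\xi_b$.
\begin{itemize}
\item[(i)] \emph{Polarisations.} With frozen coefficients, the principal part describes $D-n$ free scalars and a free Maxwell or self-dual field in the metric $G$. Its symbol is injective for non-null $\xi$. For null $\xi$ its kernel is an eight dimensional space $P_B(\xi)\subset T_u\U$, made of vectors $w=(\xi\otimes e,\ \xi\wedge e')$. These spaces span $T_u\U$.

\item[(ii)] \emph{Jets.} In static gauge the system is of Cauchy--Kovalevskaya type, supplemented by the spatial Bianchi identity and the Gauss law. The sources of these constraints are closed, by the bulk Bianchi identities. Hence the constraints can be solved order by order and they propagate.

Every $u$ therefore occurs in a formal solution. Given the lower derivatives, the on-shell values of $\dd^ru$ form an affine space modelled on $\mathfrak g_r$, the space of homogeneous degree $r$ solutions of the free equations. Each species contributes an irreducible Lorentz module to $\mathfrak g_r$. So $\mathfrak g_r$ is spanned by the plane waves $\xi^r\otimes w$, with $\xi$ null and $w\in P_B(\xi)$.

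\item[(iii)] \emph{Irrationality.} The function $\sqrt{\det(1+F)}$ is not rational in $\F$, since it equals $\sqrt{1+t^2}$ on $\F=t\,e^{12}$. Hence an identity $Y_1+\sqrt{\det(1+F)}\,Y_2=0$ with rational $Y_i$ forces $Y_1=Y_2=0$.
\end{itemize}

\subsection{Fermionic equations}

Let $\theta$ take values in the 32 dimensional spinor space $S$. Around a bosonic solution, its linearised equation is \cite{MRVV,BS,KS}
\begin{equation}\label{dirac}
\D\theta:=\varpi(u)\big(\gamma^a(u)D_a\theta-\Delta\theta\big)=0 .
\end{equation}
The operators $D_m$ and $\Delta$ are those of the gravitino and dilatino variations, and $\Delta$ is absent in eleven dimensions. The rank 16 projector $\varpi$ is built from the kappa symmetry matrix acting on conjugate spinors.
\begin{itemize}
\item For D-branes, $\gamma^a=[(g+\tilde\Gamma\F)^{-1}]^{ab}\Gamma_b$, where $\tilde\Gamma=\pm1$ on the two Majorana--Weyl components. Both $\Gamma_\kappa$ and $1-2\varpi$ are polynomials in $\F$ divided by $\sqrt{\det(1+F)}$.
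\item For the M5-brane, $\gamma^a=m^{ab}\Gamma_b$, where $m$ is symmetric and $G^{ab}=(m^2)^{ab}$. At zero flux, $m^{ab}=g^{ab}$ and $1-2\varpi=\pm\Gamma_{012345}$.
\end{itemize}

Let $\pi(u)$ be a Lorentz covariant projector whose kernel is the space of kappa directions, and write $S^-$ for its image. For D-branes take $\pi=\frac12(1-\Gamma_\kappa)$. Kappa symmetry gives $\D\theta=\D(\pi\theta)$, so I set $\theta=\pi\theta$.

Write $A(\xi)=\varpi\gamma(\xi)$ for the symbol of $\D$. On each irreducible spinor, $\gamma(\xi)$ is Clifford multiplication by a vector of squared norm $G(\xi,\xi)$. So there is a $\gamma'(\xi)$, linear in $\xi$, with $\gamma'\gamma=G(\xi,\xi)$. For non-null $\xi$, kappa symmetry and a dimension count show that $\gamma(\xi)$ maps $\ker\pi$ onto $\ker\varpi$. Therefore
\begin{equation}\label{square}
\pi\gamma'(\xi)\,A(\xi)=G(\xi,\xi)\,\pi .
\end{equation}
The frozen system is thus a free Dirac equation in the metric $G$. Properties (i) and (ii) hold for it, with $P_F(\xi)=S^-\cap\ker A(\xi)$ in place of $P_B(\xi)$.

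\subsection{Statement of the results}

A \emph{local function of order $r$} is a smooth function of $x,u,\dd u,\dots,\dd^ru$, defined on all on-shell jets and independent of the world volume coordinates.

A \emph{bosonic symmetry} is a local pair $(\delta X,\delta\F)=(v,f)$, of finite order, that solves the linearised bosonic equations. Pairs that differ by a reparameterisation are identified. For the full Green--Schwarz equations, the variations may also depend polynomially on $\theta$ and its derivatives. They are taken modulo kappa symmetry, and identities are understood order by order in $\theta$.

This covers the local symmetries of the action, even when they are written in terms of the gauge potential. Indeed, the gauge and on-shell trivial transformations form an ideal \cite{BBH}, so a symmetry acts in a gauge invariant way on the physical fields.

\begin{theorem}\label{t1}
The bosonic symmetries are exactly the transformations $\delta X=v(X)$, with $v$ a vector field on $M$, of the following kinds.
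\begin{itemize}
\item[(a)] M5-brane: for a constant $c$,
\[
\Lie_vg=2c\,g,\qquad \Lie_vR_4=3c\,R_4,\qquad \delta\F=3c\,\F .
\]
\item[(b)] D$p$-brane with $2\le p\le9$ and $p\ne3$: for constants $b,c$, in string frame,
\[
\Lie_vg=2c\,g,\quad \Lie_vH=2c\,H,\quad \Lie_v\phi=b,\quad \Lie_vR_j=\big((j-1)c-b\big)R_j,
\]
and $\delta\F=2c\,\F$.
\item[(c)] D3-brane: for a constant $\Lambda\in\mathfrak{gl}(2,\mathbb R)$,
\[
\Lie_vg_E=\tfrac12(\mathrm{tr}\Lambda)\,g_E,\quad \Lie_vH^i=\Lambda^i{}_jH^j,\quad \Lie_v\tau=\Lambda\cdot\tau,\quad \Lie_vR_5=(\mathrm{tr}\Lambda)\,R_5,
\]
and $\delta\F^i=\Lambda^i{}_j\F^j$.
\end{itemize}
\end{theorem}
In (c), $g_E$ is the Einstein metric and $\Lambda\cdot\tau$ is the infinitesimal M\"obius action on the axio-dilaton. The doublet $\F^i$ consists of $\F^1=\F$ and its electromagnetic dual, with $d\F^i=-H^i|_\Pi$.

\begin{theorem}\label{t2}
For these branes, every odd symmetry of the Green--Schwarz equations is the supersymmetry generated by a unique Killing spinor of the background.
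\end{theorem}

\begin{theorem}\label{t3}
The superisometries exhaust the rigid symmetries of the M5-brane action. They have codimension at most one among the rigid symmetries of a D$p$-brane action with $2\le p\le9$. An additional symmetry, if present, is even and acts on the bosons as in (b), with $b=(p+1)c\ne0$.
\end{theorem}

\section{Symbols \& their transport}\label{sec:transport}

The goal of this section is a lemma that rules out higher derivatives in all sectors at once.

\subsection{Transport of polarisations}

Fix a local orthonormal frame on $M$ and embed $\U$ equivariantly in a Lorentz module. Then $u$ and $\theta$ become vector valued scalar fields on the brane. Put
\[
\Box=G^{ab}\nabla_a\nabla_b=G^{ab}\dd_a\dd_b-\chi^c\dd_c .
\]
In static gauge, (\ref{eom}) shows that $\chi^c$ has order zero.

If $\Phi$ has order at most $r$, its \emph{symbol} $\Sigma_r[\Phi](\xi)w$ is its derivative along the plane wave $\xi^r\otimes w$. By (ii), for $r\geq1$, $\Phi$ has order less than $r$ exactly when its symbol vanishes. For a linear differential operator acting on $\theta$, the symbol is defined likewise on $P_F(\xi)$.

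Differentiating the field equations once, and using (\ref{square}) and $\theta=\pi\theta$, gives
\begin{equation}\label{wave}
\Box u=Z,\qquad \Box\theta=N^a\dd_a\theta+N_0\theta .
\end{equation}
Here $Z$, $N^a$ and $N_0$ have order at most one, $Z$ is quadratic in $\dd u$ and $N^a$ is affine in $\dd u$. The background enters the first order equations only through terms without derivatives of $u$ or $\theta$. Hence the top degree parts of $Z$ and $N^a$ are those of the flat theory, and they are Lorentz covariant.

Define the \emph{transport} of $w\in P_B(\xi)$ and $s\in P_F(\xi)$ by
\begin{equation}\label{ray}
\dot\sigma^a=2k^a,\quad \dot\xi_a=-\dd_aG^{bc}\xi_b\xi_c,\quad \dot w=\Sigma_1[Z](\xi)w,\quad \dot s=N^a\xi_a\,s .
\end{equation}

\begin{lemma}\label{l1}
If $\Phi$ has order $r\ge1$, then $\Box\Phi$ has order at most $r+1$, and
\begin{equation}\label{boxsym}
\Sigma_{r+1}[\Box\Phi]\,w=\frac{d}{dt}\big(\Sigma_r[\Phi]\,w\big).
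\end{equation}
The same holds, with $s$ in place of $w$, for a linear operator of order $r\ge0$ acting on $\theta$. Transport preserves $P_B$ and $P_F$.
\end{lemma}

\paragraph{Proof:} Extend $\Phi$ off shell and put $\Phi^J=\dd\Phi/\dd(\dd_Ju)$ for multi-indices of length $r$. Up to terms of order $r$, equation (\ref{wave}) gives
\[
G^{ab}\dd_a\dd_b\dd_Ju=\dd_J(Z+\chi^c\dd_cu)-\sum_{i=1}^r(\dd_{j_i}G^{ab})\,\dd_a\dd_b\dd_{J\setminus j_i}u .
\]
Insert this in $\Box\Phi$. The $\chi$ terms cancel in the symbol, leaving
\[
\Sigma_{r+1}[\Box\Phi]w=2k^a(\dd_a\Phi^J)\xi_Jw-\dd_cG^{ab}\xi_a\xi_b\,\Phi^J\frac{\dd\xi_J}{\dd\xi_c}w+\Phi^J\xi_J\,\Sigma_1[Z]w .
\]
This is the derivative of $\Phi^J\xi_Jw$ along (\ref{ray}). The calculation for $\theta$ is identical.

Now take for $\Phi$ the field equations themselves, including the constraints that $u$ lies in $\U$ and that $\theta=\pi\theta$. The left side of (\ref{boxsym}) vanishes. So the flow is tangent to the kernels of the symbols. \hfill$\square$

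\subsection{The vanishing lemma}

Assign the weights $\nu_B=1$ and $\nu_F=\frac12$.

\begin{lemma}\label{l2}
Let $\Sigma(\xi):P_i(\xi)\to P_j(\xi)$, with $i,j\in\{B,F\}$, be a linear map that depends locally on the bosonic fields and is homogeneous of degree $r$ in $\xi$. Suppose it commutes with transport. Then it has order zero. If $r+\nu_i-\nu_j\ne0$, it vanishes.
\end{lemma}

\paragraph{Order:} Suppose $\Sigma$ has order $l\ge1$. In the equation expressing that it commutes with transport, the only term of order $l+1$ comes from $2k^a\dd_a\Sigma$. Evaluating on a plane wave with null momentum $\eta$ gives $(k\cdot\eta)\,\Sigma_l[\Sigma](\eta)=0$. Now $k\cdot\eta\neq0$ unless $\eta$ is parallel to $\xi$, and non-parallel $\eta$ are dense in the cone because $n\ge3$. So the symbol vanishes, and by descent $\Sigma=\Sigma(x,u,\xi)$.

The transport equation is now affine in $\dd u$. Its linear part gives, for each $y\in\mathfrak g_1$, a linear differential equation along a vector field $Y_y$ on the space of pairs $(u,\xi)$, at fixed $x$. These equations are those of the flat theory. Let $V$ be the space of their smooth solutions of degree $r$, with $\xi$ future directed. It is an $\mathsf L$-module and it contains each $\Sigma(x,\cdot,\cdot)$.

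\paragraph{Steering:} I claim that an element of $V$ is determined by its value at one point $(u_0,\xi_0)$ with zero flux. Along $Y_y$ one has $\dot u=2k^ay_a$. A plane wave $y=\eta\otimes w$ gives $\dot u=2(k\cdot\eta)w$. By (i), $\dot u$ can therefore be chosen freely, and separately in its two summands. This allows two kinds of motion.
\begin{itemize}
\item[1.] With $K=0$, the plane stays fixed and $\F$ can follow any path. The direction of $\xi$ moves on a compact sphere, so the motion exists along the whole path. In particular, one can always reach zero flux.
\item[2.] With $\nabla\F=0$, both $\F$ and $\xi$ have constant components in a parallel adapted frame. That frame rotates by an arbitrary element of $\Pi^*\otimes\Pi^\perp$. For $n<D$ these elements generate the Lorentz algebra.
\end{itemize}
At zero flux, $\mathsf L$ is transitive on the pairs formed by a plane and a null direction in it. This proves the claim for $n<D$.

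For the D9-brane, use the real and imaginary parts of $y=\eta\otimes(\eta\wedge e')$, where $\eta$ is complex, null and orthogonal to $\xi$ and $e'$. Put $t=\Theta\xi$. The variation of $G(\xi,\xi)$ under $\delta\F$ is proportional to $\delta\F(k,t)$, so
\[
\dot\F=0,\qquad \dot\xi\propto\eta(t)\,e'(k)\,\eta .
\]
If $t$ is not parallel to $k$, these vectors span the tangent space of the null cone. For generic $\F$ this excludes only the two null eigendirections of $F$, and all the other directions can be joined to each other. Combining this with motion 1, a dense set of pairs $(u,[\xi])$, including some with zero flux, can be joined to each other. The claim follows by continuity.

\paragraph{Boost:} In particular, $V$ is finite dimensional. Take the boost in $\Pi_0$ that multiplies $\xi_0$ by $e^\lambda$. It fixes $u_0$ and acts on $P_i(\xi_0)$ as $e^{\nu_i\lambda}$. Since evaluation at $(u_0,\xi_0)$ is injective, it acts on all of $V$ as the scalar $e^{-(r+\nu_i-\nu_j)\lambda}$. A connected semisimple group acts with determinant one. So $V=0$ unless $r+\nu_i-\nu_j=0$. \hfill$\square$

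\section{Bosonic symmetries}\label{sec:bos}

I prove Theorem \ref{t1} in three steps: removing the derivatives, determining the variation of the flux, and reading off the conditions on the background.

\subsection{Reduction to point transformations}

Choose $v$ normal to the brane, and let the induced variation $\delta u$ have order at most $r$, with $r\ge1$. The variation of the tangent plane contains $\nabla^\perp v$, so $v$ has order at most $r-1$. The linearised first order equations show that $\Sigma=\Sigma_r[\delta u]$ maps $P_B(\xi)$ to itself.

Vary the first equation in (\ref{wave}). The variation of $\chi^c$ contains second derivatives of $v$ only through $\Box v$, so it has order at most $r$. Hence
\[
\Box\,\delta u-\frac{\dd Z}{\dd(\dd_au)}\,\dd_a\delta u+\delta G^{ab}\dd_a\dd_bu=(\text{order}\le r).
\]
By Lemma \ref{l1}, the symbol of this equation is
\begin{equation}\label{bostr}
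\frac d{dt}(\Sigma w)-\Sigma_1[Z]\,\Sigma w=\begin{cases}0,& r\ge2,\\ -\delta G(\xi,\xi)\,w,& r=1.\end{cases}
\end{equation}
For $r\ge2$, Lemma \ref{l2} gives $\Sigma=0$, so we may lower $r$ until $r=1$. The lemma then applies to the traceless part of $\Sigma$, and $\Sigma=z(\xi)\cdot\mathbf 1$.

The function $z$ extends holomorphically to the non-zero complex null covectors, and it has degree one. The quadric cone is normal for $n\ge3$, so $z(\xi)=z^a\xi_a$. Thus the derivative of $\delta u$ with respect to $\dd u$ is $y\mapsto z^ay_a$. Symmetry of second derivatives, on plane waves $y_i=\eta_i\otimes w_i$, reads
\[
\big(dz(y_1)\cdot\eta_2\big)w_2=\big(dz(y_2)\cdot\eta_1\big)w_1 .
\]
Taking $w_2$ independent of $w_1$ shows that $z^a$ has order zero.

Subtract the reparameterisation generated by $z^a$. Now $v$ and $\delta u$ both have order zero, although $v$ need not be normal. Equation (\ref{bostr}) still holds, with $\Sigma=0$. So the symmetry preserves the null cone:
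\begin{equation}\label{conf}
\delta G^{ab}=\mu\,G^{ab}.
\end{equation}
The spacetime tensor $G^{mn}=G^{ab}\dd_aX^m\dd_bX^n$ depends only on $(x,u)$, so its variation has order zero. The first order symbol of that variation is
\[
\big(\Sigma_1[\mu]w\big)\,G^{mn}+2k^{(m}\,d_uv^{n)}(w)=0 .
\]
The tensor $G^{mn}$ has rank $n\ge3$, whereas the second term has rank at most two. Both terms must vanish, so $v=v(x)$. Consequently $f=\delta\F$ has order zero as well.

\subsection{Variation of the flux}

At zero flux $G=g+O(\F^2)$, so (\ref{conf}) makes $\Lie_vg$ proportional to $g$ on every timelike $n$-plane. Hence $\Lie_vg=2c(x)g$. Write
\[
f=q\,c\,\F+f' .
\]
Rescaling $g$ and $\F$ together preserves the null cone of $G$. So $f'$ is a flux variation that preserves this cone at fixed $g$.

\paragraph{M5-brane:} In (\ref{m5flux}), the eigenspaces of $g^{-1}G$ give the splitting into two three-planes, and the ratio of its eigenvalues gives $\vartheta$. Each of the ten flux directions changes these data. Hence $f'=0$.

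\paragraph{D-branes:} Regarding $f'$ as an endomorphism, the condition is
\begin{equation}\label{anti}
f'F+Ff'=\mu'(1-F^2).
\end{equation}
Take $F$ generic, with distinct eigenvalues $\lambda_i$. In an eigenbasis, (\ref{anti}) kills the off-diagonal entries with $\lambda_i+\lambda_j\ne0$, and antisymmetry kills the others. So $f'$ commutes with $F$, and its eigenvalues obey $2\lambda_if'_i=\mu'(1-\lambda_i^2)$. There are three cases.

\begin{itemize}
\item[1.] \emph{$n$ odd.} One eigenvalue vanishes, so $\mu'=0$ and $f'=0$.

\item[2.] \emph{$n\ge6$ even.} The linearised Bianchi identity says that $df$ has order zero. So $L=\dd f'/\dd\F$ obeys $\eta\wedge L(\eta\wedge e')=0$ for all complex null $\eta$ and all $e'$ orthogonal to $\eta$. If $e'$ is also null, exchanging the two shows that $\eta\wedge e'$ is an eigenvector of $L$.

For $n\ge5$ these totally null two-forms form an irreducible variety spanning $\Lambda^2$, so $L$ is a scalar. It follows that $f'=\beta\F+f_0$, with $\beta$ and $f_0$ independent of $\F$. Commutation with every $F$ gives $f_0=0$. Then (\ref{anti}) gives $\beta=0$.

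\item[3.] \emph{$n=4$.} Let the eigenvalues be $\pm\lambda_1,\pm\lambda_2$, and put $\ell=\sqrt{\det(1+F)}$. The two-form $\tilde\F=\star\,\dd\ell/\dd\F$ has eigenvalues proportional to $\lambda_1\lambda_2(1-\lambda_i^2)/(\ell\lambda_i)$. It therefore spans the solutions of (\ref{anti}), and $f'=\alpha(x,u)\tilde\F$ for $\F\neq0$.

By (\ref{maxwell}), $d\tilde\F$ has order zero. The symbol of the linearised Bianchi identity then gives $d_u\alpha(w)\,\eta\wedge\tilde\F=0$ for $w\in P_B(\eta)$. Since $\tilde\F$ is generically non-degenerate, $\alpha=\alpha(x)$.
\end{itemize}

\subsection{Conditions on the background}

Suppose first that $f'=0$. The linearised Bianchi identity is
\[
q\,dc\wedge\F+(\Lie_vH-qc\,H)|_\Pi=0\qquad\text{for all }u .
\]
Setting $\F=0$ gives $\Lie_vH=qc\,H$, and then $dc=0$. For the M5-brane these are the conditions in (a). They are sufficient because the equations are covariant under $(g,R_4,\F)\to(\lambda^2g,\lambda^3R_4,\lambda^3\F)$.

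\paragraph{D$p$-branes:} The dilaton and RR fields enter the equations only through $d\phi$ and $\rho_j=e^\phi R_j$, and they do so affinely. The equations are covariant under
\[
(g,H,\F,d\phi,\rho_j)\to(\lambda^2g,\lambda^2H,\lambda^2\F,d\phi,\lambda^{j-1}\rho_j).
\]
So $(v,2c\F)$ is a symmetry exactly when the forces produced by $d(\Lie_v\phi)$ and $\rho'_j=\Lie_v\rho_j-(j-1)c\rho_j$ vanish for every $u$.

In (\ref{maxwell}), the dilaton force is $\sqrt{\det(1+F)}$ times a rational function, and the RR force is polynomial. By (iii) they vanish separately. The first gives $\Lie_v\phi=b$, a constant. The second gives $\rho'_j\wedge\F^{(p-j)/2}=0$ on $\Pi$ for all $\F$, so $\rho'_j=0$ for $j\le p$. The embedding equation at zero flux gives $\rho'_{p+2}=0$. Because $p\ge2$, Hodge duality supplies all the remaining $j$. This proves (b).

\paragraph{D3-brane:} Its equations are covariant under $\mathrm{SL}(2,\mathbb R)$ \cite{Ts,GG}. Including the constant rescaling of $g_E$ gives the action of $\mathfrak{gl}(2,\mathbb R)$ displayed in (c). This proves sufficiency.

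For necessity, choose $\Lambda(x)$ at each point so as to reproduce $\Lie_vg_E$ and $\Lie_v\tau$. This fixes it up to the $\mathfrak{so}(2)$ stabiliser of $\tau$, which moves $\F$ by a non-zero multiple of $\tilde\F$. The action of $\Lambda$ preserves the null cone, so it has the form $2c\F+\alpha'\tilde\F$. Use the stabiliser to set $\alpha'=\alpha$.

The form $\F^2$ is a covariant algebraic function of $g_E$, $\tau$ and $\F$, so $\delta\F^i=\Lambda^i{}_j\F^j$ for both values of $i$. Linearising $d\F^i=-H^i|_\Pi$ gives
\[
d\Lambda^i{}_j\wedge\F^j+(\Lie_vH^i-\Lambda^i{}_jH^j)|_\Pi=0 .
\]
At zero flux this is the condition on $H^i$. At first order in the flux, each row has the form $a\wedge\F+a'\wedge\star\F=0$. Inserting non-degenerate complex self-dual and anti-self-dual forms gives $a=a'=0$, so $\Lambda$ is constant. Finally, the embedding equation at zero flux gives the condition on $R_5$. This completes the proof of Theorem \ref{t1}. \hfill$\square$

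\section{Supersymmetries}\label{sec:susy}

An odd symmetry starts as $\delta\theta=Q+O(\theta^2)$. Here $Q=\pi Q$ is a local function of the bosons, and $\D Q=0$ on every bosonic solution.

If $Q$ has order $r\ge1$, its symbol maps $P_B$ to $P_F$. By (\ref{wave}) and Lemma \ref{l1}, it commutes with transport. Lemma \ref{l2} makes it vanish, since $r+\frac12\ne0$. Hence $Q=Q(x,u)$.

\subsection{Dependence on the brane element}

The terms of $\D Q=0$ that are linear in $\dd u$ give, at each $x$,
\begin{equation}\label{twistor}
A(\eta)\,d_uQ(w)=0\qquad\text{for all null }\eta\text{ and all }w\in P_B(\eta).
\end{equation}

\begin{lemma}\label{l3}
Each solution $Q=\pi Q$ of (\ref{twistor}) on $\U$ equals $\pi(u)\epsilon$ for a unique $\epsilon\in S$.
\end{lemma}

The solutions form an $\mathsf L$-module $W$. It contains every $\pi\epsilon$, because $\D(\pi\epsilon)=\D\epsilon$ has no term in $\dd u$. The map $\epsilon\mapsto\pi\epsilon$ is injective. For $n<D$ this holds already at zero flux, since reversing the orientation changes the sign of $\Gamma_\kappa$. For the D9-brane it follows from (iii).

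\paragraph{Finite type:} Take $w_i\in P_B(\eta_i)$, with $\eta_1$ and $\eta_2$ not parallel, and let $Q''$ be the second derivative of $Q$ projected to $S^-$. Differentiating (\ref{twistor}) expresses both $A(\eta_1)Q''(w_1,w_2)$ and $A(\eta_2)Q''(w_1,w_2)$ linearly in terms of $Q$ and its first derivative. The sum $\eta_1+\eta_2$ is not null, so $A(\eta_1+\eta_2)$ is injective on $S^-$. Such pairs $w_1\otimes w_2$ span all two-tensors. Thus $Q$ is determined by its first jet at one element $u_0$, which I take to have zero flux.

\paragraph{Weights:} Consider a boost in $\Pi_0$ with null eigendirections $\eta_\pm$. On $T_{u_0}\U$ it has weights $0,\pm1$, and the spaces of weight $\pm1$ are $P_B(\eta_\pm)$. On $S^-$ it has weights $\pm\frac12$, with eigenspaces $P_F(\eta_\pm)$.

By (\ref{twistor}), the first derivative of $Q$ maps $P_B(\eta_\pm)$ into $P_F(\eta_\pm)$. So it has no component of weight $\pm\frac32$. The boost therefore has only the weights $\pm\frac12$ on $W$, and the complexification of $W$ is a sum of spinor modules.

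\paragraph{D9-brane:} The first derivative lies in
\[
\Lambda^2\otimes\mathbf{16}=\mathbf{560}\oplus\mathbf{144}\oplus\mathbf{16},
\]
and only the last summand is allowed. Including the value $Q(u_0)$ gives $\dim W\le32$, which proves the lemma in this case.

\paragraph{Remaining branes:} Restrict $Q$ to the zero flux orbit $\mathsf L/\mathsf L_0$. By Frobenius reciprocity, the sections of $S^-$ that belong to spinor modules span a space of dimension
\[
\sum_{S'}\dim S'\cdot\dim\mathrm{Hom}_{\mathsf L_0}(S',S^-),
\]
where $S'$ runs over the irreducible complex spinor modules. This number is always 32:
\begin{itemize}
\item For the M5-brane, the $\mathbf{32}$ contains the irreducible module $S^-$ once.
\item In type IIA, both $\mathbf{16}$ and $\mathbf{16}'$ restrict to the irreducible module $S^-$.
\item In type IIB, $S^-$ is the restriction of $\mathbf{16}$. It has two inequivalent summands, and neither occurs in $\mathbf{16}'$.
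\end{itemize}
After subtracting some $\pi\epsilon$, we may therefore assume that $Q=L(\Pi)\F+O(\F^2)$, with $L$ linear.

Let $\nabla$ be the canonical connection of the symmetric space $\mathsf L/\mathsf L_0$. Take a rotation $w_1\in P_B(\eta_1)$ and a flux direction $w_2\in P_B(\eta_2)$. Equation (\ref{twistor}) for $w_1$, at first order in the flux, gives $A(\eta_1)(\nabla_{w_1}L)w_2=0$. The covariant derivative of the equation for $w_2$ gives $A(\eta_2)(\nabla_{w_1}L)w_2=0$. Adding them as before shows that $\nabla L=0$.

So $L$ is invariant under the holonomy algebra, which is the Lie algebra of $\mathsf L_0$. Its boost weights are half-integral, so $L=0$. The first jet of $Q$ at $u_0$ now vanishes, and hence $Q=0$. \hfill$\square$

\subsection{The Killing spinor equations}

We have found that $Q=\pi(u)\epsilon(x)$ for a smooth spinor field $\epsilon$. Put $\psi_m=D_m\epsilon$ and $\zeta=\Delta\epsilon$. The remaining content of $\D Q=0$ is
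\begin{equation}\label{last}
\varpi(u)\big(\gamma^a(u)\psi_a-\zeta\big)=0\qquad\text{for all }u .
\end{equation}

\paragraph{D-branes:} The bracket is rational in $\F$, so by (iii) it vanishes identically. Its linear term gives $\Gamma_a\psi_b=\Gamma_b\psi_a$ in an orthonormal basis of $\Pi$. Write $\psi_a=\Gamma_a\psi'_a$, with no sum. Then $\psi'_a=-\psi'_b$ whenever $a\ne b$. Since $n\ge3$, all the $\psi'_a$ vanish. The plane is arbitrary, so $\psi_m=0$, and then $\zeta=0$.

\paragraph{M5-brane:} Use (\ref{last}) at zero flux with both orientations. It shows that the symmetric tensor $\Gamma_{(m}\psi_{n)}$ has zero trace on every timelike six-plane. The projectors onto these planes span the symmetric tensors, so $\Gamma_{(m}\psi_{n)}=0$. The diagonal components give $\psi_m=0$.

\medskip
In both cases $\epsilon$ is a Killing spinor. It generates a supersymmetry with leading term $\pi\epsilon$ \cite{BT,S}. After subtracting this supersymmetry, Theorem \ref{t2} follows from the next lemma with $d=1$.

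\subsection{Higher orders in the fermions}

\begin{lemma}\label{l4}
Suppose that, for some $d\ge1$, a symmetry varies the bosons by $O(\theta^d)$ and the fermions by $O(\theta^{d+1})$. Then it is trivial.
\end{lemma}

\paragraph{Proof:} At lowest order, $\theta$ is an arbitrary formal solution of (\ref{dirac}). The degree $d$ part of $(v,\delta u)$ solves the linearised bosonic equations. Choose $v$ normal, so that it carries fewer derivatives of $\theta$ than $\delta u$ does.

If $d\ge2$, take the terms of $\delta u$ with the largest total number of derivatives of $\theta$. Evaluate them on $d$ plane waves with null momenta $\eta_1,\dots,\eta_d$. The result is annihilated by the symbol of the bosonic equations at $\eta_1+\dots+\eta_d$. This sum is generically non-null, so the terms vanish by (i) and continuity.

If $d=1$, then $\delta u$ is a linear operator of some order $r\ge0$ acting on $\theta$. The derivation of (\ref{bostr}) applies, now counting derivatives of $\theta$, and there is no source term. So its symbol $P_F\to P_B$ commutes with transport. It vanishes by Lemma \ref{l2}, since $r-\frac12\ne0$.

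In either case the degree $d$ bosonic variation is zero. The degree $d+1$ part of $\delta\theta$ then solves (\ref{dirac}). It vanishes by the plane wave argument, because $d+1\ge2$. Induction on $d$ finishes the proof. \hfill$\square$

\subsection{Symmetries of the action}

It remains to prove Theorem \ref{t3}. The odd symmetries are given by Theorem \ref{t2}, so consider an even one. Its bosonic truncation appears in Theorem \ref{t1}.

For the D3-brane, $\delta\F+\Lie_vB|_\Pi$ is the exterior derivative of the local variation of the gauge potential. The conserved electric flux is not the derivative of a local one-form \cite{BBH}. Hence $\Lambda^1{}_2=0$, which means $f'=0$, and the transformation has the form (b).

A symmetry of the action preserves the symplectic structure. Transformations (a) and (b) rescale it at the rates $6c$ and $(p+1)c-b$. So $c=0$ for the M5-brane, and $b=(p+1)c$ for D-branes. In either case, if $c=0$ then $v$ preserves all the background fields, and we can subtract the corresponding isometry.

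What is left varies the bosons by $O(\theta^2)$, and has $\delta\theta=\mathcal A\theta+O(\theta^3)$. The operator $\mathcal A$ preserves the solutions of (\ref{dirac}). By Lemmas \ref{l1} and \ref{l2}, it is multiplication by a matrix $\mathcal A(x,u)$.

At a given $(x,u)$, choose a spinor field $\epsilon$ with arbitrary value and with $\D\epsilon=0$ at that point. The first jet of $\theta=\pi\epsilon$ then solves (\ref{dirac}) for every on-shell $\dd u$. Varying $\dd u$ shows that $\mathcal A\pi\epsilon$ obeys (\ref{twistor}). By Lemma \ref{l3}, $\mathcal A\pi=\pi\,a(x)$ for an endomorphism $a$ of $S$, which must preserve every space of kappa directions. This makes $a$ a scalar:
\begin{itemize}
\item For the M5-brane, using both orientations shows that $a$ commutes with all rank six Clifford elements. These generate $\mathrm{End}\,S$.
\item For D-branes, applying (iii) to $(1-\Gamma_\kappa)a(1+\Gamma_\kappa)=0$ gives $[a,\Gamma_\kappa]=0$. The first two orders in $\F$ show that $a$ commutes with all $\Gamma_{ab}\tilde\Gamma$, and hence with the Lorentz algebra and with $\tilde\Gamma$. So it is a scalar on each Majorana--Weyl component. The two scalars agree because $\Gamma_\kappa$ exchanges the components.
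\end{itemize}
Equation (\ref{dirac}) makes $a$ constant. A non-zero constant would rescale the fermionic symplectic structure, so $a=0$. Lemma \ref{l4} with $d=2$ shows that the remaining symmetry is trivial. Thus the superisometries are the kernel of the linear functional $c$. \hfill$\square$

\section{Applications \& related topics}\label{sec:appl}

\paragraph{Supersymmetric solitons:} By Theorem \ref{t2}, a bosonic solution is invariant under a non-trivial local supersymmetry if and only if a non-zero Killing spinor obeys (\ref{spc}) on it. In particular, a background without Killing spinors supports no supersymmetric action for these branes. This is asserted in \cite{S}, where only superisometries are considered. Here it is proved for all local transformations.

\paragraph{Minkowski space:} The symmetries of the bosonic equations are the Poincar\'e transformations and one dilatation, together with the duality rotation for the D3-brane. The dilatation has $b=0$ and $c\ne0$, so the actions have only their super-Poincar\'e symmetry. The case $p=9$ classifies the local symmetries of ten dimensional Born--Infeld electrodynamics.

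\paragraph{The extra dilatation:} The condition $b=(p+1)c\neq0$ can be met. The near horizon region of D$p'$-branes has
\[
ds^2=U^{-1/2}dx^2+U^{1/2}(dr^2+r^2d\Omega^2_{8-p'}),\qquad e^\phi\propto U^{(3-p')/4},\qquad U\propto r^{p'-7},
\]
with $R_{8-p'}$ a constant multiple of the volume form of the sphere. Its familiar scaling vector $v=r\dd_r-\frac12(5-p')\,x\cdot\dd_x$ obeys (b) with
\[
c=\tfrac14(p'-3),\qquad b=(7-p')c .
\]
For $p'\ne3$, it is a symmetry of the bosonic probe action exactly when $p=6-p'$. A D2-brane probing D4-branes is an example. I have not constructed its extension to all orders in $\theta$; Theorem \ref{t3} shows that such an extension is unique.

\paragraph{Range of the hypotheses:} The bound $p\ge2$ is sharp, by \cite{BGS1,BGMS}. In two dimensions the null cone consists of two lines, and the first step of Lemma \ref{l2} fails.

Locality is also needed. Some type IIA backgrounds have no Killing spinors but lift to supersymmetric eleven dimensional ones \cite{DLP}. A D2-brane in them is dual to a supersymmetric membrane. Its supersymmetries depend on the eleventh coordinate, which is non-local in the Born--Infeld field.

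Finally, the theorems concern a single brane and transformations that are smooth on all admissible configurations. They do not address non-abelian actions, or symmetries that exist only in a truncation around one solution.

\end{document}
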